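\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}

\begin{document}
\title[Commutator width of classical groups]{Commutator width of classical groups over rings of finite stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring of finite stable rank such that $E_m(R)$ is boundedly generated by elementary matrices for some $m>\sr(R)$. We prove that in all sufficiently large ranks every element of the elementary Chevalley group of type $A$, $B$ or $D$ over $R$ is a product of two commutators. In type $C$ either the same is true or the commutator width is infinite, and the second case occurs over a principal ideal domain. This settles a problem of Hazrat, Stepanov, Vavilov and Zhang, who expected the bound four in all types.
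\end{abstract}

\maketitle

\section{Introduction}

The commutator width of a group is the least $c$ such that every element of its derived subgroup is a product of $c$ commutators. For the groups $\SL_n(\Z)$, $n\ge3$, it is finite by the bounded generation theorem of Carter and Keller \cite{CK}, and Newman \cite{Newman} asked whether it is bounded independently of $n$. Dennis and Vaserstein \cite{DV} answered this by showing that six commutators suffice for large $n$. Their method applies to rings of finite stable rank over which the elementary group is boundedly generated. Some such hypothesis is needed, since they also deduced from a theorem of van der Kallen \cite{vdK} that $\SL_n(\mathbb C[t])$ has infinite commutator width. For rings satisfying stability conditions of rank one, small bounds were found by Vaserstein and Wheland \cite{VW} for linear groups, by Arlinghaus, Vaserstein and You \cite{AVY} for unitary groups, and by Smolensky \cite{Smolensky} for Chevalley groups.

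In their survey of the subject, Hazrat, Stepanov, Vavilov and Zhang \cite[Problem~6.4]{HSVZ} proposed the following statement. If $R$ has finite stable rank and some $E_m(R)$ is boundedly generated by elementary matrices, then for every root system $\Phi$ of sufficiently large rank each element of $E(\Phi,R)$ is a product of at most four commutators. They added that they saw no evident way of improving on four even for $R=\Z$.

Here we decide this statement for each of the four classical series, with $m$ in the stable range $m>\sr(R)$. It is true in types $A$, $B$ and $D$, and four can be replaced by two, which is the best possible bound. It is false in type $C$: there is a principal ideal domain over which $\SL_m$ is boundedly generated for every $m\ge3$, while every symplectic group has infinite commutator width. Finiteness is the only obstruction, as a symplectic group of large rank has width at most two once one group in the stable range has finite width. These results are collected in Theorem~\ref{thm:main}. For rings of $S$-integers they give the bound two in all four series.

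Section~\ref{sec:sr} contains preliminaries on stable rank. In Section~\ref{sec:crit} we give a criterion for being a commutator. If $x$ lies in a Levi subgroup and acts without fixed vectors on the unipotent radical, then every product of two opposite unipotent elements is a commutator. Over fields this is a familiar device (see \cite{EG}). Over $\Z$ it cannot be applied to a Borel subgroup, but we construct integer matrices $x$ which have the required property modulo every prime for parabolic subgroups with a fixed number of large blocks.

It remains to write every element, up to conjugacy, as a product of four unipotent elements for such a parabolic subgroup. For linear groups this is done in Section~\ref{sec:linear}. We use the methods of \cite{DV}, together with an identity that moves the non-unipotent remainder from one block to another at no cost. Section~\ref{sec:classical} reduces the other series to the linear one. The main point there is Theorem~\ref{thm:siegel}, which for orthogonal groups needs no assumption beyond finite stable rank. It is an unstable form of Sharpe's normal form \cite{Sharpe}, and it holds because a large alternating form of small corank splits off a hyperbolic plane. Symmetric forms have no such property, and this accounts for the failure in type $C$. The counterexample is given in Section~\ref{sec:counter}, the main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:further} lists some remaining questions.

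\subsection*{Notation and terminology}
Rings are commutative with identity, and $[a,b]=aba^{-1}b^{-1}$. We write $E(\Phi,R)$ for the subgroup of the simply connected Chevalley group generated by the root subgroups $X_\beta=\{x_\beta(t)\mid t\in R\}$, and $E_n(R)=E(A_{n-1},R)$. Such a group is \emph{boundedly generated} if each of its elements is a product of a bounded number of root elements. We put $w_\beta=x_\beta(1)x_{-\beta}(-1)x_\beta(1)$.

The roots of $B_l$, $C_l$, $D_l$ are $\pm\e_i\pm\e_j$, together with $\pm\e_i$ in type $B$ and $\pm2\e_i$ in type $C$. In these types $L\cong E_l(R)$ is the subgroup generated by the $X_{\e_i-\e_j}$. The groups $N=N^+$ and $N^-$ are generated by the $X_\beta$ for which the sum of the coordinates of $\beta$ is positive, respectively negative. We put $P=P^+=NL$ and $P^-=N^-L$. In type $A_l$ we put $L=E_{l+1}(R)$ and $N^\pm=1$.

We abbreviate the product of sets $N^-NN^-N$ to $(N^-N)^2$, and similarly for other pairs of subgroups. If $M$ and $M^-$ normalise both $N$ and $N^-$, then moving factors past each other gives
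\begin{equation}\label{eq:inter}
(N^-N)^2(M^-M)^2\subseteq\big((N^-M^-)(NM)\big)^2 .
\end{equation}
This way of merging factorisations is used in \cite{DV} and \cite{Tavgen}.

\section{Stable rank}\label{sec:sr}

The condition $\sr(R)\le d$ means that for every unimodular vector $(a_1,\dots,a_{n+1})$ with $n\ge d$, some vector $(a_i+t_ia_{n+1})_{i\le n}$ is unimodular. \emph{Throughout Sections~\ref{sec:sr}--\ref{sec:classical} we assume that $\sr(R)\le d$, where $d\geq1$.} For $n\ge d+1$ the group $E_n(R)$ is then transitive on unimodular vectors, and by a theorem of Vaserstein \cite{Va69},
\begin{equation}\label{eq:inj}
\GL_n(R)\cap E_{n'}(R)=E_n(R)\qquad\text{for all }n'\ge n\ge d+1 .
\end{equation}
The next two lemmas are known (compare \cite{Va71} and \cite{Warfield}), and we include their short proofs.

\begin{lem}\label{lem:frames}
Let $\left(\begin{smallmatrix}A\\C\end{smallmatrix}\right)$ be a left invertible matrix, where $C$ has size $b\times a$ and $b\ge a+d$. Let $\iota$ be any left invertible $b\times a$ matrix. Then $e(C+ZA)=\iota$ for some matrix $Z$ and some $e\in E_b(R)$. In particular, $E_b(R)$ is transitive on left invertible $b\times a$ matrices.
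\end{lem}
\begin{proof}
It is enough to treat $\iota=\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$, allowing $A$ to have no rows. We may add to a row of $C$ a multiple of any other row of the matrix. In this way we make the first column of $C$ unimodular, and then equal to $(1,0,\dots,0)^T$. Let $A'$ be obtained from $A$ by subtracting multiples of the first row of $C$ so as to clear the first column. The rows of $A'$ and the last $b-1$ rows of $C$ span $0\oplus R^{a-1}$. Apply induction on $a$ to these rows, and finally clear the rest of the first row of $C$.
\end{proof}

\begin{lem}\label{lem:unimod}
Let $Y$ be a submodule of $R^n$ such that $R^n/Y$ is generated by $k$ elements. If $n\ge k+d$, then $Y$ contains a unimodular vector.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Choose $Y'\supseteq Y$ such that $Y'/Y$ has $k-1$ generators and $R^n/Y'\cong R/\mathfrak a$ is cyclic. Let $s_i\in R$ represent the images of the basis vectors in $R/\mathfrak a$, and choose $r=(r_i)$ with $c=1-\sum r_is_i\in\mathfrak a$. Since $(r_1,\dots,r_n,c)$ is unimodular, we may change the $r_i$ by multiples of $c$ and assume that $r$ is unimodular. Then $R^n/Rr$ is free of rank $n-1$, and $R^n/(Y+Rr)$ is a quotient of $Y'/Y$. By induction some element of $Y$ is unimodular in $R^n/Rr$, hence in $R^n$.
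\end{proof}

\section{A criterion for commutators}\label{sec:crit}

\begin{lem}\label{lem:polys}
There are monic polynomials $f_1,f_2,\ldots\in\Z[z]$, of distinct odd prime degrees and with $f_j(0)=-1$, which have the following properties over every field.
\begin{enumerate}
\item If $i\ne j$, then $f_i$ and $f_j$ have no common root.
\item If $f_i(\lambda)=f_j(\mu)=0$, where possibly $i=j$, then $\lambda\mu\ne1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y=z+z^{-1}$. Given a monic $g_j\in\Z[y]$ of degree $c_j\ge1$, let
\[
\varphi_j(z)=1+(z-1)g_j(y),\qquad f_j(z)=z^{c_j}\varphi_j(z).
\]
Then $f_j$ is monic of degree $2c_j+1$ with $f_j(0)=-1$, and
\[
-\varphi_j(z)\varphi_j(z^{-1})=(y-2)(g_j^2-g_j)-1
\]
is a monic polynomial in $y$. We choose $g_j$ recursively to be divisible by $y^2-4$ and by $\varphi_i(z)\varphi_i(z^{-1})$ for all $i<j$. Multiplying $g_j$ by a power of $y$, we make $2c_j+1$ a prime not used before.

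If $f_j(\lambda)=0$, then $\lambda\ne0$ and $g_j(\lambda+\lambda^{-1})\ne0$. Hence $\lambda\ne\lambda^{-1}$, and neither $\lambda$ nor $\lambda^{-1}$ is a root of $f_i$ for $i<j$. Finally,
$\varphi_j(\lambda^{-1})=-(\lambda-\lambda^{-1})g_j(\lambda+\lambda^{-1})\ne0$.
\end{proof}

Let $\Phi$ be classical and write $L=E_n(R)$. A partition $n=n_1+\dots+n_r$ determines the groups $M$ and $M^-$ of upper and lower block unitriangular matrices in $L$. The groups $\U=NM$ and $\U^-=N^-M^-$ are the unipotent radicals of two opposite parabolic subgroups.

\begin{prop}\label{prop:crit}
For every $r$ there is an integer $D$ such that, if all $n_i\ge D$, then every element of $\U^-\U$ is a commutator in $E(\Phi,R)$.
\end{prop}
\begin{proof}
Choose $D$ so that for each $i\le r$, every integer $\ge D$ is a non-negative integral combination of $\deg f_{2i-1}$ and $\deg f_{2i}$. Let $x_i\in\SL_{n_i}(\Z)$ be a direct sum of companion matrices of these two polynomials, and let $x$ be the image in $L$ of $\diag(x_1,\dots,x_r)$.

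The group $\U$ has a finite central filtration whose quotients are of the form $\Z^s\otimes R$. On each quotient the Levi subgroup acts through a representation defined over $\Z$ whose weights are roots occurring in $\U$ \cite[Exp.~XXVI, 2.1]{SGA}. So modulo any prime, the eigenvalues of $x$ on $\Z^s$ have one of the following forms: $\lambda\mu^{-1}$, with $\lambda,\mu$ eigenvalues of different $x_i$; or $\lambda\mu$ or $\lambda$, with $\lambda,\mu$ arbitrary eigenvalues of the $x_i$. By Lemma~\ref{lem:polys} none of these is $1$. Hence $1-x$ and $1-x^{-1}$ are invertible on $\Z^s$. The same holds for $\U^-$.

If $u$ and $u'$ lie in a given term of the filtration, then $u'(ux)u'^{-1}=u''x$, where $u''\equiv u+(1-x)u'$ in the corresponding quotient. Descending the filtration, we see that every element of $\U^\pm x$ is $\U^\pm$-conjugate to $x$, and likewise for $x^{-1}$. For $v\in\U^-$ and $u\in\U$ we therefore have
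\[
vu=(vx)(x^{-1}u)=axa^{-1}\cdot bx^{-1}b^{-1}=[axa^{-1},ba^{-1}]
\]
with $a\in\U^-$ and $b\in\U$.
\end{proof}

\section{Factorisation in linear groups}\label{sec:linear}

Relative to a splitting $R^n=V_1\oplus V_2$ of the coordinates, write
\[
u(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad v(C)=\begin{pmatrix}1&0\\C&1\end{pmatrix}.
\]
We call these matrices \emph{block transvections}, and denote the groups they form by $H$ and $H^-$. Direct multiplication gives
\begin{equation}\label{eq:AB}
v(A)u(B)v(-A)u(-B)=\diag(1,1+AB)\qquad\text{if }BA=0 .
\end{equation}
If the two blocks have equal size and $t$ is invertible, then
\begin{equation}\label{eq:w}
w(t):=u(-t^{-1})v(t)u(-t^{-1})=\begin{pmatrix}0&-t^{-1}\\t&0\end{pmatrix},\qquad w(1)=w(t)\diag(t^{-1},t).
\end{equation}

\begin{lem}\label{lem:block}
Let $V_1,V_2$ have ranks $a,b$ with $b\ge a+d$, and let $\iota$ be a left invertible $b\times a$ matrix. For every $g\in\GL_n(R)$ there is an $e\in E(V_2)$ such that
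\[
ege^{-1}\in H^-H\,v(\iota)\,H\cdot\GL(V_2).
\]
In particular, $\GL_n(R)=(H^-H)^2\GL(V_2)$.
\end{lem}
\begin{proof}
Let $\left(\begin{smallmatrix}A\\C\end{smallmatrix}\right)$ be the first block column of $g$, and take $Z$ and $e$ from Lemma~\ref{lem:frames}. The first block column of $g_1=e\,v(Z)\,g\,e^{-1}$ is $\left(\begin{smallmatrix}A\\\iota\end{smallmatrix}\right)$. Choose $B$ with $A+B\iota=1$. Then $v(-\iota)u(B)g_1\in H\cdot\GL(V_2)$. Both assertions follow, since $\GL(V_2)$ normalises $H^\pm$.
\end{proof}

\emph{For the rest of this section assume that $E_m(R)$ is boundedly generated for some $m\ge d+1$.} The next two lemmas are variants of arguments in \cite{DV}.

\begin{lem}\label{lem:W}
There is an integer $W$ such that for all $K\ge m$ and all $h\in E_K(R)$, the matrix $\diag(1_K,h)$ is a product of $W$ block transvections.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:block} with $a=1$, together with \eqref{eq:inter} and \eqref{eq:inj}, the matrix $h$ is a product of four unitriangular matrices and an element of $E_m(R)$. The latter is a product of a bounded number of root elements.

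Let $J$ be the unipotent Jordan block. An upper unitriangular matrix can be written as $u's_1s_2$, where $u'$ is unitriangular with zero superdiagonal, and $s_1-1$, $s_2-1$ are supported on the odd and on the even places of the superdiagonal. The nilpotent matrix $u'J-1$ has the last basis vector as a cyclic vector. So $u'J$ is conjugate to $J$, and $u'$ is a commutator in $\GL_K(R)$. The matrices $s_1,s_2$ and all root elements have the form $1+AB$ with $BA=0$, where $B$ is a diagonal idempotent. Lower unitriangular matrices are treated by transposition.

Factors of the form $1+AB$ need four block transvections by \eqref{eq:AB}. Commutators need at most eighteen, by \eqref{eq:w} and the identity
\[
\diag(1,[a,b])=\diag(a^{-1},a)\diag(b^{-1},b)\diag(ba,(ba)^{-1}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:spread}
Let $K\ge m$, and consider a partition with $W$ blocks of size $K$ followed by one block of size $2K$. If $h\in E_K(R)$ is placed in the last $K$ coordinates, then $\diag(1,h)\in(M^-M)^2$.
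\end{lem}
\begin{proof}
By Lemma~\ref{lem:W}, inside the last block we have $\diag(1_K,h)=t_1\cdots t_W$. Here $t_j=1+A_jB_j$, where $A_j$ has $K$ columns and $B_jA_j=0$. Applying \eqref{eq:AB} to the $j$th block and the last block, we get $t_j\in(H_j^-H_j)^2$. The groups $H_j^\pm$ belong to the splitting of the $j$th block from the sum of all later blocks, and they are normalised by $H_i^\pm$ for $i>j$. Now use \eqref{eq:inter} repeatedly.
\end{proof}

\begin{thm}\label{thm:linear}
Let $r=3W+8$ and let $D$ be given. For every sufficiently large $n$ there is a partition of $n$ into $r$ blocks of size at least $D$ such that every element of $E_n(R)$ is conjugate in $E_n(R)$ to an element of $(M^-M)^2$.
\end{thm}
\begin{proof}
Let $K=\lfloor n/(2W+6)\rfloor$. Let $V_1$ consist of $W$ blocks of size $K$ and one block of size $2K$. Let $V_2$ consist of $2W+6$ blocks of nearly equal size, followed by a block $X$ of size $K$. The $2W+6$ blocks have sizes between $\lfloor K/2\rfloor$ and $K/2+2$. For large $n$ these sizes lie between $D$ and $K-d$, and moreover $K\ge m$ and $\operatorname{rank}V_2\ge\operatorname{rank}V_1+d$. Denote the block unitriangular groups of $V_i$ by $M_i^\pm$. Let $\iota\colon V_1\to V_2$ be an embedding of coordinates which takes the last $K$ coordinates of $V_1$ onto $X$.

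Let $g\in E_n(R)$. By Lemma~\ref{lem:block} and \eqref{eq:inj} we may assume that
\[
g\in H^-H\,v(\iota)\,H\cdot\diag(1,g_2),\qquad g_2\in E(V_2).
\]
Split off the blocks of $V_2$ one at a time by Lemma~\ref{lem:block}. By \eqref{eq:inter} and \eqref{eq:inj}, and since $\GL(X)$ normalises $M_2^\pm$, this gives $g_2=hg_3$ with $h\in E(X)$ and $g_3\in(M_2^-M_2)^2$.

We now move $h$ into $V_1$. For $t\in\GL(V_1)$ let $t^\iota\in\GL(V_2)$ act as $t$ on $\iota V_1$ and trivially on the other coordinates. Applying \eqref{eq:w} in $V_1\oplus\iota V_1$, we obtain
\[
H\,v(\iota)\,H=H\,v(\iota t)\,H\cdot\diag(t^{-1},t^\iota).
\]
Take $t=\diag(1,h^{-1})$, so that $t^\iota=h^{-1}$. Then
\[
g\in(H^-H)^2\diag(t^{-1},g_3),
\]
and $t^{-1}\in(M_1^-M_1)^2$ by Lemma~\ref{lem:spread}. A last application of \eqref{eq:inter} completes the proof.
\end{proof}

\section{Factorisation in orthogonal and symplectic groups}\label{sec:classical}

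In this section $\Phi$ is $B_l$, $C_l$ or $D_l$, and $E=E(\Phi,R)$. No bounded generation is assumed unless it is stated.

For $I\subseteq\{1,\dots,l\}$, with complement $I^c$, we use the following subgroups.
\begin{itemize}
\item $E_I$ is generated by the $X_\beta$ with $\beta$ in the span of the $\e_i$, $i\in I$.
\item $L_I$ is generated by the $X_{\e_i-\e_j}$ with $i,j\in I$.
\item $Q_I=Q_I^+$ and $Q_I^-$ are generated by the $X_\beta$ for which the sum of the coordinates of $\beta$ indexed by $I$ is positive, respectively negative.
\end{itemize}
By the Chevalley commutator formula, $L_I$ commutes with $E_{I^c}$, and both groups normalise $Q_I^\pm$. Also $Q_I^\pm L_I\subseteq P^\pm$.

Let $\alpha$ be the last simple root, that is, $\e_l$, $2\e_l$ or $\e_{l-1}+\e_l$, and put $J=\{l-1,l\}$. The group $E$ is generated by $P$ and $X_{-\alpha}$. The positive roots other than $\alpha$ generate a subgroup of $P$ which is normalised by $X_{\pm\alpha}$. Therefore
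\begin{equation}\label{eq:alpha}
X_{-\alpha}N\subseteq PX_{-\alpha}X_\alpha .
\end{equation}
Fix $k$ with $d+2\le k<l$, and put $A=\{1,\dots,l-k\}$ and $K=A^c$. The following is a decomposition of Dennis--Vaserstein type, essentially due to Stein \cite{Stein}.

\begin{lem}\label{lem:DV}
We have $E=P\,Q_A^-\,E_K\,Q_AL_A$.
\end{lem}
\begin{proof}
Put $I=\{2,\dots,l\}$, $Q^\pm=Q^\pm_{\{1\}}$ and $\Omega=Q^-E_IQ$. We first show that $E=P\Omega$. For this it suffices to prove $X_{-\alpha}P\Omega\subseteq P\Omega$. We have $Q^-=(Q^-\cap L)(Q^-\cap N^-)$, and $\Omega$ is stable under right multiplication by $E_IQ$. So by \eqref{eq:alpha} it is enough to show that
\[
y\ell v\in P\Omega\qquad\text{for }y\in X_{-\alpha}X_\alpha,\ \ell\in L,\ v\in N^- .
\]
Let $F$ be generated by $L_{J^c}$ and the $X_{\e_i-\e_j}$ with $i\notin J$, $j\in J$. Since $F\subseteq Q_{J^c}L_{J^c}$ and $y\in E_J$, we have $yFy^{-1}\subseteq P$. As $l-2\ge d+1$, there is an $f\in F$ such that the first column of $f^{-1}\ell$ is $(1,0,\dots,0,*,*)^T$. Hence $\ell=fv_0\ell'q$, where $v_0\in Q^-\cap L$, $q\in Q\cap L$, and $\ell'\in L_I$ by \eqref{eq:inj}. Now $qvq^{-1}\in N^-\subseteq Q^-E_I$, so $qv\in\Omega$. Since $\Omega$ is stable under left multiplication by $Q^-$ and $E_I$, we get
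\[
y\ell v=(yfy^{-1})\cdot yv_0\ell'\cdot qv\in P\Omega .
\]
The lemma follows by induction on $l-k$. Indeed, decompose $E_I$, move its first factor to the left past $Q^-$, and use $Q^\pm\subseteq Q_A^\pm L_A$ and $L_A\subseteq P$.
\end{proof}

Put $B=\{1,2\}$, $\delta=\e_1+\e_2$ and $\sigma_B=w_\delta$. The element $\sigma_B$ commutes with $E_{B^c}$, and it acts on roots by $\e_1\mapsto-\e_2$, $\e_2\mapsto-\e_1$. Let $P_B=Q_BL_B$.

\begin{lem}\label{lem:absorb}
If $x$ is a root element of $E_{B^c}$, then $x\sigma_B\in P_BQ_B^-P_B$.
\end{lem}
\begin{proof}
The root of $x$ is $\theta+\theta'$, $\theta$ or $2\theta$, where $\theta=\pm\e_i$ and $\theta'=\pm\e_j$ with distinct $i,j>2$. Put $\mu=\theta-\e_2$, and let $\nu$ be $\e_2+\theta'$, $\e_2$ or $2\e_2$, respectively. By the commutator formula there are $a\in X_\mu$ and $b\in X_\nu\subseteq Q_B$ such that $x\in Q_B[b,a]$. In the first case $x=[b,a]$, and in the other two the extra factor lies in $X_{\e_2+\theta}$. Now
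\[
[b,a]\sigma_B=b\,a\,\sigma_B\,b'a',\qquad a'=\sigma_B^{-1}a^{-1}\sigma_B\in X_{\e_1+\theta}\subseteq Q_B ,
\]
where $b'=\sigma_B^{-1}b^{-1}\sigma_B\in Q_B^-$ has root $\theta'-\e_1$, $-\e_1$ or $-2\e_1$. Write $\sigma_B=uvu$ with $u\in X_\delta$ and $v\in X_{-\delta}$. Then
\[
a\sigma_Bb'=(aua^{-1})\cdot avb'\cdot(b'^{-1}ub').
\]
The first factor lies in $X_\delta X_{\e_1+\theta}\subseteq Q_B$, and the second lies in $Q_B^-$. The third involves only roots among $\delta$, $\e_2+\theta'$, $\e_2$, $2\e_2$ and $\e_2-\e_1$, so it lies in $P_B$.
\end{proof}

If $|A|$ is even, let $\sigma$ be the product of the commuting elements $w_{\e_1+\e_2}$, $w_{\e_3+\e_4},\dots$, the indices running through $A$. If $|A|$ is odd, which we allow only in type $C$, use $w_{2\e_i}$ for the last index $i$ of $A$. In both cases $\sigma$ commutes with $E_K$ and lies in $NN^-N$.

\begin{prop}\label{prop:sp}
Let $\Phi=C_l$. If $h\in E_K$ is a product of $j$ root elements and $|A|\ge2j$, then $\sigma h\in PP^-P$.
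\end{prop}
\begin{proof}
The groups $X_{\pm2\e_i}$ commute with $E_{\{i\}^c}$, so we may assume that $|A|$ is even. Inserting trivial root elements, we may assume that $|A|=2j$. We use induction on $j$, the case $j=0$ being trivial. Write $h=h'x$ with $x$ a root element, and $\sigma=\sigma'\sigma_B$. By induction $\sigma'h'=pvp'$, with $p,p'\in P\cap E_{B^c}$ and $v\in P^-\cap E_{B^c}$. Since $E_{B^c}$ normalises $P_B$ and $Q_B^-$, Lemma~\ref{lem:absorb} gives
\[
\sigma h=pvp'\cdot x\sigma_B\in pP_B\cdot vQ_B^-\cdot p'P_B\subseteq PP^-P.\qedhere
\]
\end{proof}

This proof uses up one pair of coordinates for each root element. In the orthogonal case a suitable pair can always be found again.

\begin{prop}\label{prop:orth}
Let $\Phi=B_l$ or $D_l$, with $|A|$ even and $l\ge k+d+5$. Then $\sigma E_K\subseteq PP^-P$.
\end{prop}
\begin{proof}
The group $E$ acts on the quadratic space with basis $e_{\pm1},\dots,e_{\pm l},e_0$ and form $z_0^2+\sum_{i>0} z_iz_{-i}$, where $e_0$ is omitted in type $D$. Let $\langle\,,\rangle$ be the polar form and $\Lambda$ the span of $e_1,\dots,e_l$. For $g\in E$ define a bilinear form on $\Lambda$ by
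\[
S_g(\eta,\xi)=\langle\eta,g\xi\rangle .
\]
Since $P$ preserves $\Lambda$, the cokernel of the matrix of $S_g$ depends, up to isomorphism, only on $PgP$. For $g\in\sigma E_K$ this matrix is the direct sum of an invertible matrix and a $k\times k$ matrix, so its cokernel has $k$ generators.

For $v\in N^-$ and $\xi\in\Lambda$, let $\lambda_v(\xi)$ be the $e_0$-coordinate of $v\xi$; in type $D$ put $\lambda_v=0$. As $v\xi$ is isotropic, the form
\[
T_v=S_v+\lambda_v\otimes\lambda_v
\]
is alternating. The map $v\mapsto(\lambda_v,T_v)$ is the usual parametrisation of $N^-$ by a linear form and an alternating form, and conjugation by $L$ acts on these forms by change of basis.

We have $\sigma\in PP^-P$, and $E_K$ is generated by $E_K\cap P$ and $X_{-\alpha}$. It therefore suffices to show that if $g\in\sigma E_K$ lies in $PP^-P=NN^-P$, then so does $xg$ for every $x\in X_{-\alpha}$. Let $g\in NvP$ with $v\in N^-$. By \eqref{eq:alpha} we must show that
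\begin{equation}\label{eq:goal}
xuv\in PP^-P\qquad\text{for }x\in X_{-\alpha},\ u\in X_\alpha .
\end{equation}

\emph{Step 1: a hyperbolic plane.} The cokernel of $S_v$ has $k$ generators, so that of $T_v$ has $k+1$. Hence the restriction of $T_v$ to the $l-2$ coordinates in $J^c$ has a cokernel with $k+3$ generators. By Lemma~\ref{lem:unimod} the image of this restriction contains a unimodular vector. Thus there are vectors $\eta,\xi$ supported on $J^c$ with $T_v(\eta,\xi)=\tau$, where $\tau=\pm1$ is the value of $T_{x_{-\delta}(-1)}$ at $(e_1,e_2)$. The Gram matrix of $\eta,\xi$ is invertible, so they are the columns of a left invertible matrix. By Lemma~\ref{lem:frames} they are the images of $e_1,e_2$ under an element of $L_{J^c}$. This element lies in $P$ and commutes with $x$ and $u$. So in proving \eqref{eq:goal} we may assume that $T_v(e_1,e_2)=\tau$.

\emph{Step 2: splitting off the plane.} The restriction of $S_v$ to $Re_1+Re_2$ has determinant $T_v(e_1,e_2)^2=1$. Adding combinations of $e_1,e_2$ to the other $e_i$, we find $q\in L\cap Q_B$ such that $v'=q^{-1}vq$ satisfies $S_{v'}(e_i,e_b)=0$ for $i>2$ and $b\in B$. Let $v_1\in N^-\cap E_B$ and $v_2\in N^-\cap E_{B^c}$ be given by the restrictions of $\lambda_{v'}$ and $T_{v'}$ to the coordinates in $B$ and in $B^c$. Then $v'$ and $v_1v_2$ have the same linear form, and their forms $S$ have the same diagonal blocks and the same zero block. The remaining block is determined by the condition that $T$ is alternating. Hence $v'=v_1v_2$.

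\emph{Step 3: the element $v_1$.} We claim that $v_1\in Q_B\,\sigma_B\ell\,Q_B$ for some $\ell\in L$ which commutes with $E_{B^c}$. In type $D$ we have $v_1=x_{-\delta}(-1)\in X_\delta\sigma_BX_\delta$.

In type $B$, the element $v_1$ is a specialisation of the element $\tilde v$ of $\Spin_5(\Z[t_1,t_2])$ with $\lambda_{\tilde v}(e_i)=t_i$ and $T_{\tilde v}(e_1,e_2)=\tau$. Since $S_{\tilde v}$ is invertible, $\tilde v$ lies in the open Bruhat cell for the stabiliser of the span of $e_1,e_2$. So $\tilde v=n\sigma_B\ell n'$, with unique $n,n'$ in the unipotent radical and $\ell$ in the Levi subgroup \cite[Exp.~XXVI, 4.3]{SGA}. This Levi subgroup is an extension of $\mathbb G_m$ by the group $\SL_2$ with roots $\pm(\e_1-\e_2)$. At $t_1=t_2=0$ we have $\ell=1$, and the units of $\Z[t_1,t_2]$ are constant. Therefore $\ell\in\SL_2(\Z[t_1,t_2])$. By Suslin's theorem \cite{Suslin} that $\SL_3=E_3$ over $\Z[t_1,t_2]$, the specialisation of $\ell$ lies in $L$. It commutes with $E_{B^c}$ because this $\SL_2$ does. The claim follows.

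\emph{Step 4: conclusion.} Steps 2 and 3 give $v=qv_1v_2q^{-1}\in Q_B\sigma_Bv_2P$. The elements $x,u,v_2$ lie in $E_{B^c}$, so they normalise $Q_B^\pm$ and $P_B$. By Lemma~\ref{lem:absorb},
\[
xuv\in Q_B\,x\,(u\sigma_B)\,v_2P\subseteq Q_B\,x\,P_BQ_B^-P_B\,v_2P\subseteq P\cdot xQ_B^-v_2\cdot P .
\]
The middle factor lies in $P^-$, which proves \eqref{eq:goal}.
\end{proof}

\begin{thm}\label{thm:siegel}
Assume one of the following.
\begin{enumerate}
\item $\Phi=B_l$ or $D_l$, and $l\ge2d+8$.
\item $\Phi=C_l$, every element of $E(C_k,R)$ is a product of $j\geq1$ root elements for some $k\ge d+2$, and $l\ge k+2j$.
\end{enumerate}
Then $E(\Phi,R)=(N^-N)^2L$.
\end{thm}
\begin{proof}
In the first case choose $k\in\{d+2,d+3\}$ with $l-k$ even. By Propositions~\ref{prop:sp} and~\ref{prop:orth}, in both cases $\sigma E_K\subseteq PP^-P$.

Replacing $\e_i$ by $-\e_i$ for all $i\in K$ gives another set of standard coordinates on $\Phi$. The groups $Q_A^\pm$, $L_A$ and $E_K$ are unchanged, while $P$ is replaced by $P'=\sigma^{-1}P^-\sigma$. We apply Lemma~\ref{lem:DV} in these coordinates and use $\sigma Q_A^-\sigma^{-1}=Q_A$. This gives
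\[
E=\sigma E=\sigma P'Q_A^-E_KQ_AL_A=P^-Q_A\cdot\sigma E_K\cdot Q_AL_A\subseteq P^-PP^-P .
\]
The last set equals $(N^-N)^2L$, because $L$ normalises $N^\pm$.
\end{proof}

In particular, if $l\ge2d+8$ and $E_l(R)$ is boundedly generated, then so are $E(B_l,R)$ and $E(D_l,R)$.

\section{A counterexample in type $C$}\label{sec:counter}

Let $R_0\subset\R(t)$ be the ring of rational functions without poles on $[0,1]$. It is a localisation of $\R[t]$, hence a principal ideal domain, and so $\sr(R_0)\le2$. Its units are the functions without zeros on $[0,1]$. For rings of continuous real functions, the contrast between $\SL_2$ and $\SL_n$, $n\ge3$, that underlies this example goes back to Thurston and Vaserstein \cite{TV,Va88}.

\begin{prop}\label{prop:R0linear}
For every $n\ge3$ the group $\SL_n(R_0)$ equals $E_n(R_0)$ and is boundedly generated.
\end{prop}
\begin{proof}
Since $\sr(R_0)\le2$, a bounded number of elementary operations reduces any element to a matrix $g\in\SL_2(R_0)$. Let $(a,b)$ be the first row of $g$. A matrix in $\SL_2$ with a unit off the diagonal is a product of three elementary matrices, so we may assume that $a\ne0$.

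The function $b$ does not vanish at the zeros of $a$ in $[0,1]$. Write $a=a_+a_-$, where $b>0$ at the zeros of $a_+$ and $b<0$ at the zeros of $a_-$. Choose $g_\pm\in\SL_2(R_0)$ with first rows $(a_\pm,b)$. By compactness, for a large constant $c$ the function $b+ca_+^2$ is positive on $[0,1]$ and $b-ca_-^2$ is negative there. Both are thus units, and so each $g_\pm$ is a product of four elementary matrices.

The multiplicativity of the Mennicke symbol \cite[Chapter~VI, \S3]{Lam} says the following. Over any commutative ring, if $g_+,g_-,g\in\SL_2$ have first rows $(a_+,b)$, $(a_-,b)$ and $(a_+a_-,b)$, then $g(g_+g_-)^{-1}\in E_3$. Applying this over the universal ring for such triples, we see that the number of elementary factors required is bounded by an absolute constant.
\end{proof}

\begin{prop}\label{prop:R0sp}
For every $l\ge1$ the group $E(C_l,R_0)$ is perfect and has infinite commutator width.
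\end{prop}
\begin{proof}
Since $\R\subset R_0$, every root element is a commutator with a diagonal element, so the group is perfect.

Let $\widetilde G$ be the universal cover of $\Sp_{2l}(\R)$. The Maslov rotation number is a homogeneous quasimorphism $\mu\colon\widetilde G\to\R$ which is non-zero on a generator $\zeta$ of $\pi_1(\Sp_{2l}(\R))\cong\Z$ \cite{BG}. An element $g\in\Sp_{2l}(R_0)$ is a path $[0,1]\to\Sp_{2l}(\R)$. Lift it to a path $\tilde g$ and put
\[
\phi(g)=\mu(\tilde g(1))-\mu(\tilde g(0)).
\]
A homogeneous quasimorphism is additive on commuting elements, so $\phi(g)$ does not depend on the lift. It follows that $\phi$ is a homogeneous quasimorphism. In particular, it is bounded on products of any fixed number of commutators.

In the subgroup $\SL_2$ of a long root consider
\[
g(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-t&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}
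=\begin{pmatrix}1-t^2&2t-t^3\\-t&1-t^2\end{pmatrix}.
\]
This path joins $1$ to a rotation through a right angle, and its first column turns through a right angle. So $g^4$ is a loop generating $\pi_1(\SL_2(\R))$, and hence $\pi_1(\Sp_{2l}(\R))$. Thus $\phi(g^{4n})=\pm n\mu(\zeta)$, which is unbounded.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We need one more known result, due to Stepanov \cite{Stepanov}. If $\Phi$ is irreducible of rank at least two, then over any commutative ring every commutator of two elements of $E(\Phi,R)$ is a product of a number of root elements bounded in terms of $\Phi$ alone.

\begin{thm}\label{thm:main}
Let $R$ be a ring with $\sr(R)\le d$ such that $E_m(R)$ is boundedly generated for some $m\ge d+1$.
\begin{enumerate}
\item For all sufficiently large $l$ and $\Phi=A_l$, $B_l$ or $D_l$, every element of $E(\Phi,R)$ is a product of two commutators of elements of $E(\Phi,R)$.
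\item If $E(C_k,R)$ is boundedly generated for some $k\ge d+2$, then the same holds for $\Phi=C_l$. Otherwise $E(C_l,R)$ has infinite commutator width for every $l\ge d+2$.
\item The principal ideal domain $R_0$ satisfies the hypothesis for every $m\ge3$, and $E(C_l,R_0)$ has infinite commutator width for every $l$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $r$ be as in Theorem~\ref{thm:linear} and $D$ as in Proposition~\ref{prop:crit}. Suppose that we are in case (1), or in the first case of (2). Take $l$ so large that Theorem~\ref{thm:linear} applies to $L$ and, outside type $A$, that Theorem~\ref{thm:siegel} applies to $E(\Phi,R)$. Any $g\in E(\Phi,R)$ then lies in $(N^-N)^2\ell$ for some $\ell\in L$; in type $A$ this is trivial. Choose $c\in L$ with $c\ell c^{-1}\in(M^-M)^2$. By \eqref{eq:inter},
\[
cgc^{-1}\in(N^-N)^2(M^-M)^2\subseteq\U^-\U\cdot\U^-\U .
\]
By Proposition~\ref{prop:crit}, the element $g$ is a product of two commutators.

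For $l\ge d+2\ge3$ the group $E(C_l,R)$ is perfect. If its commutator width is finite, then it is boundedly generated by Stepanov's theorem. This proves the second case of (2). Part (3) is contained in Propositions~\ref{prop:R0linear} and~\ref{prop:R0sp}.
\end{proof}

By Tavgen's theorem \cite{Tavgen}, elementary Chevalley groups of rank at least two over a ring of $S$-integers of a number field are boundedly generated. These rings have stable rank at most two, so we obtain the following.

\begin{cor}
Let $\mathcal O$ be a ring of $S$-integers in a number field, for example $\Z$. For every classical root system $\Phi$ of sufficiently large rank, each element of $E(\Phi,\mathcal O)$ is a product of two commutators.
\end{cor}

The number two cannot be lowered, either here or in Theorem~\ref{thm:main}. By a theorem of Thompson \cite{Thompson}, the matrix $-1$ is not a commutator in $\SL_n(\R)$ when $n\equiv2\pmod4$. For large $n$ in this congruence class, the commutator width of $\SL_n(\Z)$ is therefore exactly two.

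\section{Further directions}\label{sec:further}

The problem in \cite{HSVZ} is worded for any $m\ge2$. Our counterexample refutes it in that form too. The positive results, however, use $m>\sr(R)$, and we do not know whether this restriction can be removed.

\begin{problem*}
Let $R$ have finite stable rank, and let $E_m(R)$ be boundedly generated for some $2\le m\le\sr(R)$. Is $E_n(R)$ boundedly generated for large $n$?
\end{problem*}

The obstruction in Section~\ref{sec:counter} comes from the real points of the ring. Theorem~\ref{thm:main} does not say whether obstructions of other kinds exist.

\begin{problem*}
Let $R$ satisfy the hypothesis of Theorem~\ref{thm:main}, and suppose that $-1$ is a sum of squares in $R$. Is $E(C_l,R)$ boundedly generated for large $l$?
\end{problem*}

Finally, the rank from which Theorem~\ref{thm:main} applies is effective but very large, because the degrees in Lemma~\ref{lem:polys} grow exponentially. A family of polynomials with the same two properties and slowly growing degrees would lower it considerably.

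\begin{thebibliography}{99}
\bibitem{AVY} F.~A. Arlinghaus, L.~N. Vaserstein and H. You, \emph{Commutators in pseudo-orthogonal groups}, J. Austral. Math. Soc. Ser. A 59 (1995), 353--365.
\bibitem{BG} J. Barge and \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992), 235--265.
\bibitem{CK} D. Carter and G. Keller, \emph{Bounded elementary generation of $\SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983), 673--687.
\bibitem{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.
\bibitem{DV} R.~K. Dennis and L.~N. Vaserstein, \emph{On a question of M.~Newman on the number of commutators}, J. Algebra 118 (1988), 150--161.
\bibitem{EG} E.~W. Ellers and N. Gordeev, \emph{On the conjectures of J.~Thompson and O.~Ore}, Trans. Amer. Math. Soc. 350 (1998), 3657--3671.
\bibitem{HSVZ} R. Hazrat, A. Stepanov, N. Vavilov and Z. Zhang, \emph{Commutator width in Chevalley groups}, Note Mat. 33 (2013), 139--170. Numbering as in arXiv:1206.2128.
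\bibitem{vdK} W. van der Kallen, \emph{$\SL_3(\mathbb C[X])$ does not have bounded word length}, Lecture Notes in Math. 966, Springer, 1982, 357--361.
\bibitem{Lam} T.~Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.
\bibitem{Newman} M. Newman, \emph{Unimodular commutators}, Proc. Amer. Math. Soc. 101 (1987), 605--609.
\bibitem{Sharpe} R.~W. Sharpe, \emph{On the structure of the unitary Steinberg group}, Ann. of Math. 96 (1972), 444--479.
\bibitem{Smolensky} A. Smolensky, \emph{Commutator width of Chevalley groups over rings of stable rank 1}, J. Group Theory 22 (2019), 83--101.
\bibitem{Stein} M.~R. Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. 4 (1978), 77--108.
\bibitem{Stepanov} A. Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J. Algebra 450 (2016), 522--548.
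\bibitem{Suslin} A.~A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.
\bibitem{Tavgen} O.~I. Tavgen', \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR Izv. 36 (1991), 101--128.
\bibitem{Thompson} R.~C. Thompson, \emph{Commutators in the special and general linear groups}, Trans. Amer. Math. Soc. 101 (1961), 16--33.
\bibitem{TV} W. Thurston and L.~N. Vaserstein, \emph{On $K_1$-theory of the Euclidean space}, Topology Appl. 23 (1986), 145--148.
\bibitem{Va69} L.~N. Vaserstein, \emph{On the stabilization of the general linear group over a ring}, Math. USSR Sb. 8 (1969), 383--400.
\bibitem{Va71} L.~N. Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. 5 (1971), 102--110.
\bibitem{Va88} L.~N. Vaserstein, \emph{Reduction of a matrix depending on parameters to a diagonal form by addition operations}, Proc. Amer. Math. Soc. 103 (1988), 741--746.
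\bibitem{VW} L.~N. Vaserstein and E. Wheland, \emph{Commutators and companion matrices over rings of stable rank 1}, Linear Algebra Appl. 142 (1990), 263--277.
\bibitem{Warfield} R.~B. Warfield, Jr., \emph{Cancellation of modules and groups and stable range of endomorphism rings}, Pacific J. Math. 91 (1980), 457--485.
\end{thebibliography}

\end{document}
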